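\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cv}{\circledast}
\newcommand{\one}{\mathbf{1}}
\newcommand{\heading}[1]{\medskip\leftline{\bf\large #1}\nopagebreak\medskip}

\title{Ancient solutions and sharp a priori estimates for fully fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of the master equation
$$(\partial_t-\Delta)^s u=f,\qquad 0<s<1.$$
We prove interior H\"older and Schauder estimates of every order on backward cylinders. They involve only the local $L^1$ norm of $u$, and $f$ may change sign.

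We then show that, for $1<p<\frac{n+2s}{(n-2s)_+}$, every nonnegative ancient solution of $(\partial_t-\Delta)^su=u^p$ is either zero or $\kappa(T-t)^{-s/(p-1)}$, with $\kappa$ explicit. No growth or nondegeneracy condition is imposed.

A rescaling argument turns this classification into a priori estimates, in arbitrary open sets, for equations such as
$$(\partial_t-\Delta)^su=b(x,t)|\nabla_xu|^q+K(x,t)u^p .$$
The range of $p$ and the leading constant are optimal, and the constant is attained at every interior blow-up point.
\end{abstract}

\textbf{Mathematics subject classification (2020):} 35R11; 35B45; 35B53; 35B44.
\medskip

\textbf{Keywords:} master equations, interior regularity, ancient solutions, Liouville theorem, a priori estimates

\section{Introduction}

This paper deals with nonnegative solutions of the master equation
\begin{equation}\label{lin}
(\partial_t-\Delta)^su(x,t)=f(x,t)
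\end{equation}
and of the nonlinear model
\begin{equation}\label{pow}
(\partial_t-\Delta)^su(x,t)=u^p(x,t).
\end{equation}
We establish local regularity estimates for \eqref{lin}, find all ancient solutions of \eqref{pow} in the subcritical range, and combine the two results to obtain sharp a priori estimates.

Throughout, $n\ge1$, $0<s<1$, $p>1$ and $H=\partial_t-\Delta$. Let $\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ be the heat kernel, extended by zero to $t\le0$. The operator and its fundamental solution are
$$
H^su(x,t)=\frac1{|\Gamma(-s)|}\int_{-\infty}^t\int_{\R^n}\frac{u(x,t)-u(y,\tau)}{(t-\tau)^{1+s}}\,\Phi(x-y,t-\tau)\,dy\,d\tau,
\qquad G=\frac{t^{s-1}\Phi}{\Gamma(s)} .
$$
Equations are understood in the sense of distributions (Section 2), and $\nabla=\nabla_x$. We set
$$
\beta=\frac{s}{p-1},\qquad \kappa=\Big(\frac{\Gamma(\beta+s)}{\Gamma(\beta)}\Big)^{\frac1{p-1}},\qquad
p_S=\begin{cases}\frac{n+2s}{n-2s},&n>2s,\\ \infty,&n\le 2s.\end{cases}
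$$
With this $\kappa$, the function $\kappa(T-t)^{-\beta}$ solves \eqref{pow} for $t<T$.

\heading{The regularity estimates}

The interior estimates of Stinga and Torrea \cite{ST} contain a global supremum of $u$. Chen, Guo and Li \cite[Theorems 1 and 2]{CGL} replaced it by a local supremum for nonnegative entire solutions with $f\ge0$. Under the same assumptions, Guo, Shen and Xie \cite{GSX} proved pointwise estimates of every order. For orders below two, Guo, Ouyang and Xie \cite[Proposition 1.3]{GOX} showed that the equation is needed only locally and that $f$ may change sign. These local estimates all use the supremum of $u$ on a cylinder that extends into the future. Near a blow-up time no such bound is available.

Let $Q_r=B_r\times(-r^2,0)$ be the backward cylinder. Let $\Lambda^0=L^\infty$, and for $\alpha>0$ let $\Lambda^\alpha$ be the parabolic H\"older--Zygmund space, which is $C^{\alpha,\alpha/2}_{x,t}$ when $\alpha$ is not an integer.

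\begin{mthm}[H\"older and Schauder estimates]\label{T1}
Let $u,f\in L^1(Q_2)$ and $H^su=f$ in $Q_2$. Assume that $u\ge0$ in $(\R^n\times(-\infty,0))\setminus Q_2$. Then $v=u-G*(f\one_{Q_2})$ is smooth in $Q_1$, and for every $k\ge0$
\begin{equation}\label{vest}
\|v\|_{C^k(Q_1)}\le C(n,s,k)\big(\|u\|_{L^1(Q_2)}+\|f\|_{L^1(Q_2)}\big).
\end{equation}
Moreover, for every $\alpha\ge0$,
\begin{equation}\label{uest}
\|u\|_{\Lambda^{\alpha+2s}(Q_1)}\le C(n,s,\alpha)\big(\|f\|_{\Lambda^\alpha(Q_2)}+\|u\|_{L^1(Q_2)}\big).
\end{equation}
\end{mthm}

\begin{mrem}
The sign condition cannot be dropped, because stationary solutions with $f=0$ in $B_2$ are dense in $C(\overline{B_2})$ \cite{DSV}.

We do not use the representation $u=c+G*f$ of \cite[Theorem 3]{CGL}. In the class considered there it needs a growth restriction: $e^{x_1+t}$ is a positive classical entire solution with $f=0$. The version we need is proved in Lemma \ref{comp}.
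\end{mrem}

\heading{The ancient solutions}

Ferreira and de Pablo \cite{FP} found the Fujita exponent $\frac{n+2}{n+2-2s}$ of \eqref{pow}, and the a priori estimates of \cite{CGL} hold below it. Recently, for $n\ge2$ and $p<p_S$, Guo, Ouyang and Xie \cite{GOX} proved that \eqref{pow} has no nontrivial nonnegative \emph{entire} solution. They also obtained a universal bound, which for ancient solutions reads $u\le C(-t)^{-\beta}$. Sire, Wei, Wu and Ye \cite{SWWY} showed, for $p\le p_S$, that an ancient solution with $|u|\le C(-t)^{-\beta}$ equals $\pm\kappa(-t)^{-\beta}$, provided that $\limsup_{t\uparrow0}(-t)^\beta|u(0,t)|>0$.

These results leave out the ancient solutions for which this upper limit vanishes. All bounded ancient solutions are of that kind. We complete the classification for nonnegative solutions.

\begin{mthm}[Liouville theorem for ancient solutions]\label{T2}
Let $1<p<p_S$, and let $u\ge0$ be a locally bounded solution of \eqref{pow} in $\R^n\times(-\infty,0)$. Then either $u\equiv0$, or
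$$u(x,t)=\kappa\,(T-t)^{-\beta}\qquad\text{for some }T\ge0 .$$
The same holds for $p=p_S<\infty$ if $u\le C(-t)^{-\beta}$.
\end{mthm}

For the classical equation $u_t-\Delta u=u^p$, the corresponding statement follows from the theorems of Merle and Zaag \cite{MZ} and Quittner \cite{Q}.

\heading{Applications in blow-up and rescaling}

Let $\Omega\subset\R^n$ be open, $-\infty\le T_0<T\le\infty$ and $D=\Omega\times(T_0,T)$. Put
$$\delta(x,t)=\min\{1,\ \mathrm{dist}(x,\Omega^c),\ \sqrt{t-T_0}\},\qquad q_*=\frac{2sp}{2s+p-1}.$$
Note that $\delta$ does not involve $T$. Let $\iota=1$ if $s>\frac12$ and $\iota=0$ otherwise; terms multiplied by $\iota=0$ are omitted. Let $K$ be uniformly continuous on $D$, with $0<\inf K\le\sup K<\infty$. We consider functions $u\ge0$ on $\R^n\times(-\infty,T)$ such that $u$ and $\iota\nabla u$ are locally bounded in $D$ and
\begin{equation}\label{hyp}
H^su=f,\qquad |f-Ku^p|\le\eps_0\big(u^p+\iota|\nabla u|^{q_*}\big)+C_0\qquad\text{in }D .
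\end{equation}

\begin{mthm}[Sharp a priori estimates]\label{T3}
Let $1<p<p_S$ and $\eps>0$. There is $\eps_0=\eps_0(n,s,p,K,\eps)>0$, and for each $C_0$ there is $C=C(n,s,p,K,\eps,C_0)$, such that \eqref{hyp} implies
\begin{align}
u&\le(1+\eps)\,\kappa K^{-\frac1{p-1}}(T-t)^{-\beta}+C\delta^{-2\beta},\label{sharp}\\
\iota|\nabla u|&\le\eps\,u^{1+\frac1{2\beta}}+C\delta^{-2\beta-1}\label{grad}
\end{align}
in $D$. Here $(T-t)^{-\beta}=0$ if $T=\infty$.

Suppose in addition that $T<\infty$, and that \eqref{hyp} holds for every $\eps_0>0$ with some $C_0=C_0(\eps_0)$. If $x_0\in\Omega$ and $u$ is unbounded in every neighborhood of $(x_0,T)$, then
\begin{equation}\label{limit}
\lim_{t\uparrow T}(T-t)^\beta u(x_0,t)=\kappa\,K(x_0,T)^{-\frac1{p-1}} .
\end{equation}
\end{mthm}

\begin{mrem}
Take $D=\R^n\times\R$ and $f=\iota\, b|\nabla u|^q+g(x,t,u)$, where $g$ is bounded for bounded $u$ and $g/u^p\to K$ uniformly as $u\to\infty$. Theorem \ref{T3} gives the bounds of \cite[Theorems 7 and 8]{CGL} for all $p<p_S$, with no sign or H\"older condition on $b$ or $g$. It covers every bounded $b$ when $0<q<q_*$, and small $b$ when $q=q_*$.

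Compared with \cite[Theorem 1.2]{GOX}, the gains are the optimal constant in \eqref{sharp}, the gradient estimate \eqref{grad} and the limit \eqref{limit}. For $s=1$, statements of this type go back to \cite{GK2,MZ}. At $p=p_S$ the stationary solutions $c\lambda^{2\beta}(1+\lambda^2|x|^2)^{-(n-2s)/2}$ violate \eqref{sharp}, and they show that the growth condition in Theorem \ref{T2} is needed. We do not treat estimates up to $\partial\Omega$, or large $b$ when $q=q_*$.
\end{mrem}

\heading{New ideas involved in the proof}

Theorem \ref{T1} rests on the observation that the kernels of $H^s$ and $H^{-s}$ are subcaloric away from their pole. This replaces the directional perturbation average of \cite{CGL}.

For Theorem \ref{T2} we use the similarity variables of Giga and Kohn \cite{GK}. We expand in Hermite modes as in \cite{FK,HV,MZ}, and shift the center as in \cite{MZ}. The obstacle is that the equation has memory. We construct a weighted average $Z$ of the past which solves an exact \emph{local} equation with a nonnegative source and determines the solution up to a quadratic error. The sign of the source forces $e^{\Delta}Z\le0$, and this one inequality excludes all spatially dependent modes.

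Two intermediate results are essentially known. Proposition \ref{entire} is due to \cite{GOX} for $n\ge2$, and our proof follows their level-set scheme. Lemma \ref{stat}, its proof by Hermite expansion, and a monotonicity formula are due to \cite{SWWY}. We include short proofs, which also cover $n=1$.

\heading{The organization of this paper}

Section 2 fixes the notation. Theorem \ref{T1} is proved in Section 3. Section 4 gives the integral representation and a universal bound. Theorems \ref{T2} and \ref{T3} are proved in Sections 5 and 6.

\section{Preliminaries}

\subsection{Parabolic H\"older spaces}

We write $X=(x,t)$, $Y=(y,\tau)$ and $d(X,Y)=|x-y|+|t-\tau|^{1/2}$. The open $d$-ball is $\B_r(X)$, with $\B_r=\B_r(0)$, and $Q_r(X)=X+Q_r$. In the order $|\nu|$ of a derivative $D^\nu$, and in the degree of a polynomial, $t$ counts twice. For $\alpha>0$ and a cylinder $Q$,
$$\|u\|_{\Lambda^\alpha(Q)}=\|u\|_{L^\infty(Q)}+\sup_{X\in Q,\ \rho>0}\ \rho^{-\alpha}\inf_{\deg P\le\lfloor\alpha\rfloor}\|u-P\|_{L^\infty(Q\cap\B_\rho(X))}.$$
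For noninteger $\alpha$ this is equivalent to the usual H\"older norm (see \cite{Kr}). The $C^k$ norms are the ordinary ones in $\R^{n+1}$.

\subsection{The notion of solution}

Let $\Phi_a=t^{a-1}\Phi$ and $J=\Phi_{-s}/|\Gamma(-s)|$. The adjoint of $H^s$ is
$$H^s_*\varphi(y,\tau)=\frac1{|\Gamma(-s)|}\int_0^\infty\big[\varphi(y,\tau)-(e^{r\Delta}\varphi)(y,\tau+r)\big]\frac{dr}{r^{1+s}} .$$
Let $u$ be measurable on $\R^n\times(-\infty,T)$, and let $D$ be an open subset. We say that $H^su=f$ in $D$ if $u,f\in L^1_{\rm loc}(D)$ and
$$uH^s_*\varphi\in L^1,\qquad \int uH^s_*\varphi=\int f\varphi\qquad\text{for all }\varphi\in C_c^\infty(D).$$
Classical solutions in the sense of \cite{CGL} have this property. We always use continuous representatives when they exist.

The definition gives $|H^s_*\varphi|\le C\|\varphi\|_{C^2}$, and $H^s_*\varphi(Y)=-\int\varphi(X)J(X-Y)\,dX$ outside the support of $\varphi$. For $\psi\in C_c^\infty$ we have $H^s_*\psi\in L^1$. Writing $G_*\psi(Y)=\int\psi(X)G(X-Y)\,dX$, we also have
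\begin{equation}\label{inv}
H^s_*G_*\psi=G_*H^s_*\psi=\psi ,
\end{equation}
as one sees by Fourier transform in $x$ and Laplace transform in $t$. By \eqref{inv} and Fubini's theorem, a nonnegative solution of
\begin{equation}\label{int}
u=G*u^p\qquad\text{in }\R^n\times(-\infty,T)
\end{equation}
that is bounded on $\R^n\times(-\infty,t]$ for each $t<T$ solves \eqref{pow}. Both equations are invariant under the \emph{rescaling at $X$ by $\rho$},
$$u\mapsto\rho^{2\beta}u(x+\rho\,\cdot,\ t+\rho^2\,\cdot).$$

\subsection{The doubling lemma}

We use the following form of the doubling lemma (see \cite{PQS}).

\begin{lemma}\label{doub}
Let $M\ge0$ be continuous on $\B_r(X)$, with $M(X)\ge A/r$. Then there is $Y$ such that $M(Y)\ge M(X)$, the ball $\B_{A/(4M(Y))}(Y)$ lies in $\B_r(X)$, and $M\le2M(Y)$ on this ball.
\end{lemma}

\begin{proof}
Let $Y$ maximize $(r/2-d(X,Y))M(Y)$ on $\overline{\B_{r/2}(X)}$, and put $\rho=r/2-d(X,Y)$. Then $\rho M(Y)\ge rM(X)/2\ge A/2$, and $M\le 2M(Y)$ on $\B_{\rho/2}(Y)$.
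\end{proof}

\section{Interior regularity estimates}

\subsection{Estimates of the homogeneous part}

\begin{lemma}\label{ker}
Let $a<1$, $0<r<r'<2$ and $k\ge0$. There is $C$ such that, for every $Y\notin Q_2$, the function $h=\Phi_a(\cdot-Y)$ satisfies
$$\|h\|_{C^k(Q_r)}\le C\int_{Q_{r'}}|t|^3h\,dX .$$
\end{lemma}

\begin{proof}
We may assume $\tau<0$, since otherwise $h=0$ in $Q_2$. The functions $h_j=\Phi_{a-j}(\cdot-Y)$, $j\ge0$, are nonnegative and smooth on $\overline{Q_{r'}}$, and
\begin{equation}\label{chain}
Hh_j=-(j+1-a)\,h_{j+1}\le0 .
\end{equation}
Let $0<r_1<r_2\le r'$. Take a smooth $0\le\chi\le1$ that equals $1$ on $Q_{(r_1+r_2)/2}$ and vanishes near the bottom and the side of $Q_{r_2}$. For $X\in Q_{r_1}$, the identity $\chi h_j=\Phi*H(\chi h_j)$ and an integration by parts give
$$h_j(X)\le\int_{Q_{r_2}}h_j(X')\big[(\partial_t\chi+\Delta\chi)(X')\,\Phi(X-X')-2\nabla\chi(X')\cdot(\nabla\Phi)(X-X')\big]dX' .$$
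The bracket vanishes unless $d(X,X')\ge c>0$, so it is at most $C(t-t')_+^3\le C|t'|^3$. Next, test \eqref{chain} with $|t|^3\chi$, which produces no boundary term. We obtain the two inequalities
$$\sup_{Q_{r_1}}h_j\le C\int_{Q_{r_2}}|t|^3h_j,\qquad \int_{Q_{r_1}}|t|^3h_{j+1}\le C\sup_{Q_{r_2}}h_j .$$
Using them alternately on nested cylinders, we bound each $h_j$ on $Q_{(r+r')/2}$ by $C_j\int_{Q_{r'}}|t|^3h$. The lemma follows by applying the interior estimates for the heat equation on backward cylinders to \eqref{chain} finitely many times.
\end{proof}

\begin{proof}[Proof of \eqref{vest}]
Let $\mathcal N=\|u\|_{L^1(Q_2)}+\|f\|_{L^1(Q_2)}$, and define the tail $\mathcal T=J*(u\one_{Q_2^c})\ge0$ in $Q_2$. The equation says that
\begin{equation}\label{tail}
\int(\mathcal T+f)\varphi=\int_{Q_2}uH^s_*\varphi\qquad\text{for all }\varphi\in C_c^\infty(Q_2).
\end{equation}
Take $\varphi=|t|^3\chi(x,t)\chi_0(it)$. Here $\chi\ge0$ equals $1$ on $Q_{7/4}$ and vanishes near the bottom and the side of $Q_2$, while $\chi_0\ge0$ equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. These test functions are bounded in $C^2$ as $i\to\infty$. Hence $\int_{Q_{7/4}}|t|^3\mathcal T\le C\mathcal N$. Integrating Lemma \ref{ker}, with $a=-s$, against $u(Y)\,dY\ge0$ gives
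\begin{equation}\label{Tk}
\|\mathcal T\|_{C^k(Q_{3/2})}\le C_k\,\mathcal N .
\end{equation}

Now fix $\zeta\in C_c^\infty(B_{3/2}\times(-\frac94,1))$ with $\zeta=1$ on $B_{5/4}\times(-\frac32,\frac12)$. For $\psi\in C_c^\infty(Q_1)$, the function $\varphi=\zeta G_*\psi$ belongs to $C_c^\infty(Q_{3/2})$. By \eqref{inv}, $H^s_*\varphi=\psi-H^s_*((1-\zeta)G_*\psi)$. So \eqref{tail} gives, almost everywhere in $Q_1$,
$$u=G*(\zeta f)+G*(\zeta\mathcal T)+\int_{Q_2}\mathcal R(\cdot,Y)u(Y)\,dY,\qquad \mathcal R(X,\cdot)=H^s_*\big[(1-\zeta)G(X-\cdot)\big].$$
For $X\in Q_1$ and $Y\in\R^{n+1}$, all derivatives of $(1-\zeta(Y))G(X-Y)$ are bounded. The same is therefore true of the $X$-derivatives of $\mathcal R$. Thus the last term above and $G*((1-\zeta)f\one_{Q_2})$ are bounded in $C^k(Q_1)$ by $C\mathcal N$. So is $G*(\zeta\mathcal T)$, by \eqref{Tk} and the local integrability of $G$.
\end{proof}

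\subsection{Estimates of the nonhomogeneous part}

\begin{proof}[Proof of \eqref{uest}]
By \eqref{vest}, it suffices to bound $w=G*(f\one_{Q_2})$ when $\|f\|_{\Lambda^\alpha(Q_2)}=1$. Clearly $|w|\le C$ in $Q_1$. Take $\chi\in C_c^\infty(\B_2)$ with $\chi=1$ on $\B_1$, and put
$$G_j=\big(\chi(2^jx,4^jt)-\chi(2^{j+1}x,4^{j+1}t)\big)G,\qquad w_j=G_j*f,\qquad j\ge1 .$$
The kernel $G-\sum G_j$ has bounded derivatives, so only $\sum w_j$ needs attention. By scaling, $\|D^\nu G_j\|_{L^1}\le C2^{j(|\nu|-2s)}$. If $|\nu|>\alpha$, convolution with $D^\nu G_j$ annihilates polynomials of degree at most $\alpha$. Subtracting from $f$ its approximating polynomial at scale $2^{1-j}$ (zero if $\alpha=0$), we get
$$|D^\nu w_j|\le C2^{j(|\nu|-2s-\alpha)}\quad\text{in }Q_1,\qquad |\nu|>\alpha .$$

Fix $X\in Q_1$ and $\rho\le1$, and let $m=\lfloor\alpha+2s\rfloor$. If $2^{-j}\ge\rho$, then on $Q_1\cap\B_\rho(X)$ the function $w_j$ differs from its Taylor polynomial of degree $m$ by at most
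$$C\sum_{i=1,2}\rho^{m+i}\,2^{j(m+i-2s-\alpha)} .$$
If $2^{-j}<\rho$, let $P$ approximate $f$ on $Q_2\cap\B_{3\rho}(X)$. Then $w_j$ differs from the polynomial $G_j*P$ by at most $C2^{-2sj}\rho^\alpha$. Each family of errors sums to at most $C\rho^{\alpha+2s}$.
\end{proof}

\section{Integral representation and a universal bound}

\subsection{Integral representation of limits}

\begin{lemma}\label{comp}
Let $T\le\infty$. Let $u_i\ge0$ solve $H^su_i=f_i$ in open sets that eventually contain any compact subset of $\R^n\times(-\infty,T)$. Suppose that on each such compact set $u_i$ is uniformly bounded and $f_i-u_i^p\to0$ uniformly. Then, along a subsequence, $u_i\to u$ and $\iota\nabla u_i\to\iota\nabla u$ locally uniformly. If $T=\infty$, or if $u\le C(T-t)^{-\beta}$, then $u$ satisfies \eqref{int}.
\end{lemma}

\begin{proof}
The convergence follows from \eqref{uest} with $\alpha=0$. Fix $X$ with $t<T$. Apply \eqref{vest} with $k=0$, rescaled to $Q_R(X)$, and let $i\to\infty$:
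$$\big|u(X)-G*(u^p\one_{Q_R(X)})(X)\big|\le C\fint_{Q_R(X)}u+CR^{2s}\fint_{Q_R(X)}u^p .$$
By H\"older's inequality and monotone convergence, it suffices to show that the last term tends to $0$ as $R\to\infty$.

If $u\le C(T-t)^{-\beta}$, this term is at most $CR^{2s-2}\int_0^{R^2}(T-t+r)^{-\beta-s}dr$, which tends to $0$.

If $T=\infty$, let $0\le\phi\le1$ be a standard cutoff at scale $R$, equal to $1$ on $Q_R(X)$. Let $m\ge p/(p-1)$ be an integer. By convexity, $H^s_*(\phi^m)\le m\phi^{m-1}H^s_*\phi\le CR^{-2s}\phi^{m/p}$. Testing the equation with $\phi^m$, using $u_i\ge0$ and passing to the limit, we get $\int u^p\phi^m\le CR^{-2s}\int u\phi^{m/p}$. H\"older's inequality gives $R^{2s}\fint_{Q_R(X)}u^p\le CR^{-2\beta}$.
\end{proof}

\subsection{Bounded entire solutions}

We use the elliptic Liouville theorem \cite{CLO,Li}: if $n>2s$, $1<p<p_S$ and $c>0$, then $u=c|x|^{2s-n}*u^p$ has no positive bounded solution in $\R^n$.

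\begin{proposition}\label{entire}
If $1<p<p_S$, every bounded nonnegative solution of \eqref{int} with $T=\infty$ is zero.
\end{proposition}

\begin{proof}
Suppose $u\not\equiv0$. If $u(X)=0$ at some point, then $u=0$ at all times up to $t$. The supremum of $u$ over the times in $[t,t+h]$ is then at most $Ch^s$ times itself, and iteration gives $u\equiv0$. So $u>0$, and $u$ is smooth by repeated use of \eqref{uest}.

Put $\mu=4\beta+2s-n$, which is positive because $p<p_S$. To a family of smooth solutions of $(H+\lambda)w_\lambda=u^p$, $\lambda>0$, we associate
$$\mathsf e=\int_0^\infty|\partial_tw_\lambda|^2\lambda^{-s}d\lambda .$$
When $u$ is rescaled by $\rho$, we replace $w_\lambda$ by $\rho^{2p\beta-2}w_{\lambda/\rho^2}(x+\rho\,\cdot,t+\rho^2\,\cdot)$. Then $\int\mathsf e$ is multiplied by $\rho^\mu$.

\emph{Step 1.} There is $A=A(n,s,p)>1$ such that, for every bounded entire solution and every such family on $\B_{Ar}(X)$,
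\begin{equation}\label{epsreg}
u(X)\ge r^{-2\beta}\quad\Longrightarrow\quad\int_{\B_{Ar}(X)}\mathsf e\ge A^{-1}r^{-\mu}.
\end{equation}
Otherwise there are counterexamples with $A=i$ and, by scaling, $r=1$. Apply Lemma \ref{doub} to $M=u^{1/(2\beta)}$, and rescale at $Y$ by $1/M(Y)\le1$. We obtain solutions with
$$u_i(0)=1,\qquad u_i\le2^{2\beta}\ \text{ in }\B_{i/4},\qquad \int_{\B_{i/4}}\mathsf e_i\le1/i .$$
By Lemma \ref{comp}, a subsequence converges to a bounded solution $\bar u$ of \eqref{int} with $\bar u(0)=1$. For $\varphi\in C_c^\infty$,
$$\int u_i^p\,\partial_t\varphi=-\int_1^2\int\partial_tw_{i,\lambda}\,(-\partial_t-\Delta+\lambda)\varphi\,dX\,d\lambda\longrightarrow0 .$$
So $\bar u$ is independent of $t$. Now $\int_0^\infty G\,dt$ is infinite if $n\le2s$, and equals $c|x|^{2s-n}$ if $n>2s$. Both cases give a contradiction.

\emph{Step 2.} Let $Q=Q_8((0,9))\subset\B_{16}$ and $Q'=Q_4((0,9))\Supset\B_2$. Put $g=u^p\one_Q$ and $w_\lambda=(e^{-\lambda t}\Phi)*g$. We claim that
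\begin{equation}\label{energy}
\mathcal E:=\int_{\B_2}\mathsf e\le C\int_{\B_{16}}u^{p+1}.
\end{equation}
We have $w:=G*g=\frac{\sin\pi s}{\pi}\int_0^\infty w_\lambda\lambda^{-s}d\lambda\le u$. Lemma \ref{ker} with $a=s$, applied to $v=u-w=G*(u^p\one_{Q^c})$, gives $|\partial_tv|\le C\int_Qu$ in $Q'$.

Multiplying $(H+\lambda)w_\lambda=g$ by $w_\lambda$ gives $\int(|\nabla w_\lambda|^2+\lambda w_\lambda^2)=\int gw_\lambda$. Take $\zeta\in C_c^\infty(Q')$ with $\zeta=1$ on $\B_2$. Multiplying the equation by $\zeta^2\partial_tw_\lambda$ and using Young's inequality, we find
$$\frac12\int\zeta^2|\partial_tw_\lambda|^2\le-\int\partial_t(\zeta^2u^p)\,w_\lambda+C\int gw_\lambda .$$
Integration against $\lambda^{-s}d\lambda$ yields
$$c\,\mathcal E\le\int\zeta^2u^p\,\partial_t(u-v)+C\int_Qu^{p+1}\le C\int_Qu^{p+1}+C\int_Qu^p\int_Qu .$$
Now \eqref{energy} follows from H\"older's inequality.

\emph{Step 3.} Let $r\le1/A$. By \eqref{epsreg}, a maximal disjoint family of balls $\B_{Ar}(X)$ centered in $\B_1\cap\{u>r^{-2\beta}\}$ has at most $Ar^\mu\mathcal E$ members. The doubled balls cover this set. Hence
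$$|\B_1\cap\{u>h\}|\le C\mathcal Eh^{-\bar q}\quad\text{for }h\ge A^{2\beta},\qquad \bar q=\frac{n+2+\mu}{2\beta}=p+1+\frac1\beta .$$
Integrating over the levels, split at $h=A^{2\beta}+\mathcal E^{1/\bar q}$, we get $\int_{\B_1}u^{p+1}\le C(1+\mathcal E)^\vartheta$ with $\vartheta=(p+1)/\bar q<1$.

Let $u_R$ be the rescaling of $u$ at $0$ by $R$, and let $I(R)=1+\int_{\B_1}u_R^{p+1}$. We have shown that $I(R)\le CI(16R)^\vartheta$, with $C$ independent of $R$. Since $u$ is bounded, $I$ grows at most polynomially, and iteration shows that $I$ is bounded. By \eqref{energy}, the quantity $\mathcal E$ associated with $u_R$ is bounded as $R\to\infty$. But $u_R(0)\to\infty$, so it tends to infinity by \eqref{epsreg}.
\end{proof}

\subsection{A universal bound}

Define
$$M=M[u]=u^{\frac1{2\beta}}+\iota|\nabla u|^{\frac1{2\beta+1}} .$$
Rescaling by $\rho$ multiplies $M$ by $\rho$, and $M^{2p\beta}$ is comparable to $u^p+\iota|\nabla u|^{q_*}$. We consider $u\ge0$ with $M$ locally bounded and
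\begin{equation}\label{Ar}
H^su=f,\qquad|f-u^p|\le A^{-1}M^{2p\beta}+r^{-2p\beta}.
\end{equation}
By Theorem \ref{T1}, $M$ is then continuous.

\begin{lemma}\label{univ}
Let $1<p<p_S$. There is $A_0=A_0(n,s,p)$ such that, if \eqref{Ar} holds in $\B_r(X)$ with $A\ge A_0$, then $M(X)\le A_0/r$.
\end{lemma}

\begin{proof}
Otherwise, by scaling, there are solutions with $A\ge i$, $r=1$ and $M(X)>i$. Apply Lemma \ref{doub} and rescale at $Y$ by $1/M(Y)<1/i$. The new functions satisfy $M_i(0)=1$. In $\B_{i/4}$ they satisfy $M_i\le2$ and $|f_i-u_i^p|\le C/i+i^{-2p\beta}$. Lemma \ref{comp} produces a bounded entire solution of \eqref{int} with $M(0)=1$. This contradicts Proposition \ref{entire}.
\end{proof}

\section{Classification of ancient solutions}

Let $u$ be as in Theorem \ref{T2}. By Theorem \ref{T1}, $M[u]$ is locally bounded. We have $u\le C(-t)^{-\beta}$, by Lemma \ref{univ} if $p<p_S$ and by assumption if $p=p_S$. Lemma \ref{comp}, applied to the constant sequence, gives $u=G*u^p$. From now on we use only these two facts and the inequality $2\beta+s\ge n/2$, which expresses $p\le p_S$.

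\subsection{Similarity variables}

The function
$$W(y,\sigma)=\kappa^{-1}e^{-\beta\sigma}u(e^{-\sigma/2}y,-e^{-\sigma})$$
is bounded, continuous and nonnegative on $\R^n\times\R$. Let $d\gamma=\Phi(y,1)\,dy$. In this section $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ refer to $L^q(\gamma)$, and a dot denotes $\partial_\sigma$.

The operator $L=-\Delta+\frac12y\cdot\nabla$ is self-adjoint in $L^2(\gamma)$. Its eigenvalues are $\lambda=0,\frac12,1,\dots$, and the eigenspace $E_\lambda$ consists of Hermite polynomials of degree $2\lambda$. Its semigroup
\begin{equation}\label{mehler}
S_\rho\phi(y)=e^{-\rho L}\phi(y)=\big(e^{(1-e^{-\rho})\Delta}\phi\big)(e^{-\rho/2}y)
\end{equation}
is a contraction on each $L^q(\gamma)$. By Nelson's theorem \cite{Ne}, $\|S_\rho\phi\|_{q'}\le\|\phi\|_q$ whenever $1<q\le q'\le1+e^\rho(q-1)$.

For $h\in L^1(0,\infty)$, let $\hat h$ be its Laplace transform, and put
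$$(h\cv F)(\sigma)=\int_0^\infty h(\rho)\,S_\rho F(\sigma-\rho)\,d\rho .$$
Then $h_1\cv(h_2\cv F)=(h_1*h_2)\cv F$. The substitution $t-\tau=e^{-\sigma}(e^\rho-1)$ turns $u=G*u^p$ into
\begin{equation}\label{W}
W=k\cv W^p,\qquad k(\rho)=\frac{\kappa^{p-1}}{\Gamma(s)}(1-e^{-\rho})^{s-1}e^{-\beta\rho}=\sum_{j\ge0}c_je^{-\beta_j\rho}.
\end{equation}
Here $\beta_j=\beta+j$, and all $c_j$ are positive because $s<1$. The transform
$$m(z)=\hat k(z)=\kappa^{p-1}\frac{\Gamma(\beta+z)}{\Gamma(\beta+z+s)}=\sum_j\frac{c_j}{\beta_j+z}$$
is decreasing on $[0,\infty)$, and
\begin{equation}\label{m}
m(0)=1,\qquad m(1)=\frac1p,\qquad m(z+1)=\frac{\beta+z}{\beta+z+s}\,m(z).
\end{equation}
The solution $\kappa(T-t)^{-\beta}$, $T\ge0$, corresponds to $W=(1+Te^\sigma)^{-\beta}$.

\begin{lemma}\label{hyper}
Let $U$ be bounded, with $|U|\le C_1\,k\cv|U|$. Then, for $2\le q<\infty$,
$$\sup_{\sigma'\le\sigma}\|U(\sigma')\|_q\le C(q,C_1)\sup_{\sigma'\le\sigma}\|U(\sigma')\|_2 .$$
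If $U$ vanishes for $\sigma\le\sigma_0$, then $U\equiv0$.
\end{lemma}

\begin{proof}
Choose $\rho_0>0$ with $C_1\int_0^{\rho_0}k\le\frac12$. Let $n_q$ denote the supremum on the left, and let $q'=1+e^{\rho_0}(q-1)$. Splitting the integral at $\rho_0$ and using Nelson's theorem gives $n_{q'}\le\frac12n_{q'}+C_1n_q$. Iterate, starting from $q=2$.

If $U=0$ for $\sigma\le\sigma_0$, the supremum of $|U|$ over $\sigma\le\sigma_0+\rho_0$ is at most half of itself. Iterate again.
\end{proof}

\begin{lemma}\label{lip}
$W$ is Lipschitz in $y$, uniformly in $\sigma$, and Lipschitz in $\sigma$ with values in $L^2(\gamma)$.
\end{lemma}

\begin{proof}
Write $k=k^\flat+k^\sharp$, where $p\|W\|_\infty^{p-1}\|k^\flat\|_{L^1}\le\frac12$, and $k^\sharp$ is smooth, vanishes near $0$ and equals $k$ for large $\rho$. We have $\|\nabla S_\rho\phi\|_\infty\le C\rho^{-1/2}\|\phi\|_\infty$ and $\|LS_\rho\phi\|_2\le\rho^{-1}\|\phi\|_2$. Hence $k^\sharp\cv W^p$ has both Lipschitz properties. Let $\omega(h)$ be either of the two moduli of continuity of $W$. Since $S_\rho$ increases neither, \eqref{W} gives $\omega(h)\le\frac12\omega(h)+Ch$.
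\end{proof}

\subsection{The limit as $\sigma\to-\infty$}

\begin{lemma}\label{stat}
A bounded nonnegative Lipschitz solution of \eqref{W} that is independent of $\sigma$ is identically $0$ or identically $1$.
\end{lemma}

\begin{proof}
Let $F=W^p$, and let $F_\lambda$ be its component in $E_\lambda$. The component of $W$ is $m(\lambda)F_\lambda$. Also $\sum\lambda\|F_\lambda\|_2^2=\|\nabla F\|_2^2<\infty$.

The Laplacian maps $E_{\lambda+1}$ into $E_\lambda$. Its adjoint $\Delta^*=\sum_i(-\partial_i+y_i/2)^2$ satisfies $[\Delta,\Delta^*]=2L+n/2$. So the squared norms $N_\lambda$ of $\Delta$ on $E_\lambda$ obey $N_0=N_{1/2}=0$ and $N_{\lambda+1}=N_\lambda+2\lambda+n/2$. By induction,
\begin{equation}\label{Delta}
\|\Delta F_{\lambda+1}\|_2^2\le(\lambda+1)(\lambda+n/2)\|F_{\lambda+1}\|_2^2 .
\end{equation}

Integrate the pointwise identity $pF\,y\cdot\nabla W=W\,y\cdot\nabla F$ against $\gamma$, and use $y\cdot\nabla=2(L+\Delta)$. We obtain the absolutely convergent identity
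$$(p-1)\sum_\lambda\lambda m(\lambda)\|F_\lambda\|_2^2=\sum_\lambda\big(m(\lambda)-pm(\lambda+1)\big)\langle F_\lambda,\Delta F_{\lambda+1}\rangle .$$
By \eqref{m}, $m(\lambda)-pm(\lambda+1)=-(p-1)\lambda m(\lambda)/(\beta+\lambda+s)$. Put $z_\lambda=\sqrt{\lambda m(\lambda)}\,\|F_\lambda\|_2$. Then \eqref{m} and \eqref{Delta} give
$$\sum_\lambda z_\lambda^2\le\sum_\lambda\omega_\lambda z_\lambda z_{\lambda+1},\qquad\omega_\lambda^2=\frac{\lambda(\lambda+n/2)}{(\lambda+\beta)(\lambda+\beta+s)} .$$
Since $2\beta+s\ge n/2$, every $\omega_\lambda$ is less than $1$. As $\sum z_\lambda z_{\lambda+1}\le\sum z_\lambda^2$, all products $z_\lambda z_{\lambda+1}$ vanish, and hence so do all $z_\lambda$. Thus $W$ is constant and $W=W^p$.
\end{proof}

\begin{lemma}\label{alpha}
Either $W\equiv0$, or $\|W(\sigma)-1\|_2\to0$ as $\sigma\to-\infty$.
\end{lemma}

\begin{proof}
Let $W_j=e^{-\beta_j\rho}\cv W^p$. Then
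\begin{equation}\label{sys}
W=\sum_jc_jW_j,\qquad \dot W_j+(L+\beta_j)W_j=W^p .
\end{equation}
By Lemma \ref{lip}, $\|W_j\|_2+\|\dot W_j\|_2\le C/\beta_j$ and $\|(L+\beta_j)W_j\|_2\le C$. Since $\sum c_j/\beta_j=1$, the energy
$$E(\sigma)=\frac12\sum_jc_j\langle(L+\beta_j)W_j,W_j\rangle-\frac1{p+1}\int W^{p+1}d\gamma$$
is bounded and can be differentiated term by term. By \eqref{sys}, $\dot E=-\sum c_j\|\dot W_j\|_2^2$. In particular $\int_\R\|\dot W_0\|_2^2\,d\sigma<\infty$.

Let $\sigma_i\to-\infty$. By Lemma \ref{lip}, a subsequence of $W(\cdot+\sigma_i)$ converges in $C_{\rm loc}(\R;L^2(\gamma))$ to a solution $\bar W$ of \eqref{W}. The corresponding $\bar W_0$ is independent of $\sigma$, and therefore so is $\bar W^p=(L+\beta)\bar W_0$. By Lemma \ref{stat}, $\bar W$ is $0$ or $1$. The limit set is connected, so $W(\sigma)\to0$ or $W(\sigma)\to1$.

In the first case, let $n_2(\sigma)=\sup_{\sigma'\le\sigma}\|W(\sigma')\|_2$. Equation \eqref{W} and Lemma \ref{hyper} with $q=2p$ give $n_2\le Cn_2^p$. So $n_2=0$ for very negative $\sigma$, and $W\equiv0$ by Lemma \ref{hyper}.
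\end{proof}

\subsection{Removing the memory}

Assume from now on that $W\not\equiv0$. Set
$$V=W-1,\qquad F=W^p-1,\qquad N=F-pV,\qquad\eta(\sigma)=\sup_{\sigma'\le\sigma}\|V(\sigma')\|_2 .$$
Then $V=k\cv F$, and $\eta$ is nondecreasing with $\eta(-\infty)=0$. Since $W$ is bounded and nonnegative,
$$0\le N\le CV^2,\qquad \big|N-\tfrac{p(p-1)}2V^2\big|\le C|V|^3 .$$
Lemma \ref{hyper} applies to $V$ and gives
\begin{equation}\label{N}
\|V\|_q\le C_q\eta,\qquad\|N\|_2\le C\eta^2,\qquad\big\|N-\tfrac{p(p-1)}2V^2\big\|_2\le C\eta^3 .
\end{equation}
Define
$$Z=k_1\cv F,\qquad k_1(\rho)=\sum_j\frac{c_j}{\beta_j+1}\,e^{-\beta_j\rho}.$$
The function $Z$ is bounded, and $\|Z\|_2\le C\eta$.

\begin{lemma}\label{Zlem}
We have
\begin{equation}\label{Z}
\dot Z+LZ-Z=N/p ,
\end{equation}
\begin{equation}\label{sign}
e^{\Delta}Z(\sigma)\le0\quad\text{in }\R^n\text{ for every }\sigma .
\end{equation}
Moreover, there are $c_*>0$ and $\ell\in L^1(0,\infty)$ such that
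\begin{equation}\label{VZ}
V=c_*Z+\ell\cv N .
\end{equation}
\end{lemma}

\begin{proof}
The functions $F_j=e^{-\beta_j\rho}\cv F$ satisfy $\dot F_j+LF_j-F_j=F-(\beta_j+1)F_j$. Multiply by $c_j/(\beta_j+1)$ and sum. The right side becomes $m(1)F-V=N/p$, which proves \eqref{Z}.

Since $N\ge0$, Duhamel's formula gives $S_\rho Z(\sigma)\le e^{-\rho}Z(\sigma+\rho)\le Ce^{-\rho}$ in all of $\R^n$. By \eqref{mehler}, $e^{(1-e^{-\rho})\Delta}Z(\sigma)\le Ce^{-\rho}$. Letting $\rho\to\infty$ proves \eqref{sign}.

For \eqref{VZ} we use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $h\in L^1(0,\infty)$ and $1+\hat h\ne0$ on $\{\mathrm{Re}\,z\ge0\}$, then $(1+\hat h)^{-1}-1$ is the transform of a function in $L^1(0,\infty)$. From the series for $k$ and $k_1$,
$$1-pm(z)=p(z-1)\hat k_1(z),\qquad \mathrm{Re}\,\hat k_1(z)>0\quad\text{for }\mathrm{Re}\,z\ge0 .$$
Let $c_*=m(1)/\hat k_1(1)$ and $g=k-c_*k_1$, so that $\hat g(1)=0$. The function $g_1(\rho)=\int_\rho^\infty e^{\rho-\rho'}g(\rho')\,d\rho'$ is integrable, and $\hat g=(1-z)\hat g_1$. Multiplying numerator and denominator by $\frac{z+1}{z-1}$, we get
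$$\frac{\hat g}{1-pm}=\frac{\hat g-2\hat g_1}{1-pm+2p\hat k_1}.$$
The new denominator equals $p(z+1)\hat k_1$, which has no zero for $\mathrm{Re}\,z\ge0$. So the quotient is $\hat\ell$ for some $\ell\in L^1(0,\infty)$. This means $g=\ell-p\,\ell*k$, and therefore
$$V-c_*Z=g\cv F=\ell\cv(F-pV)=\ell\cv N .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Write $Z=P+Z_-$, where $P$ is the projection onto $E_0\oplus E_{1/2}\oplus E_1$:
$$P=-a+\xi\cdot y-(y^{\mathsf T}\Theta y-2\theta),\qquad\theta=\mathrm{tr}\,\Theta .$$
Here $a(\sigma)\in\R$, $\xi(\sigma)\in\R^n$, and $\Theta(\sigma)$ is a symmetric matrix with Hilbert--Schmidt norm $|\Theta|$. By \eqref{Z} these coefficients are $C^1$. They are $O(\eta)$. We work with $\sigma\le\sigma_0$, and decrease $\sigma_0$ when necessary.

On the orthogonal complement of these three eigenspaces, $e^\rho S_\rho$ has norm $e^{-\rho/2}$. Since $Z$ is bounded, \eqref{Z}, \eqref{N} and \eqref{VZ} give
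\begin{equation}\label{red}
\|Z_-\|_2\le C\eta^2,\qquad\|V-c_*P\|_2\le C\eta^2 .
\end{equation}

\emph{Step 1: the use of the sign.} We have $e^\Delta\phi(b)=\int\phi(y)\,e^{b\cdot y/2-|b|^2/4}\,d\gamma(y)$. So \eqref{sign} at $b=0$ says that $a\ge0$. Also $|e^\Delta Z_-(b)|\le C\eta^2$ for $|b|\le1$, and $e^\Delta P(b)=-a+\xi\cdot b-b^{\mathsf T}\Theta b$. Hence \eqref{sign} yields
$$\xi\cdot b-b^{\mathsf T}\Theta b\le a+C\eta^2\qquad\text{for }|b|\le1 .$$
Adding the inequalities for $b$ and $-b$ shows that all eigenvalues of $\Theta$ are at least $-(a+C\eta^2)$. Therefore $|\Theta|\le C(a+\theta_++\eta^2)$, and then $|\xi|$ satisfies the same bound. By \eqref{red},
\begin{equation}\label{step1}
\|V\|_2\le C(a+\theta_++\eta^2).
\end{equation}

\emph{Step 2: the neutral mode is negligible.} Let $h=|y|^2-2n\in E_1$. For polynomials $\phi$ we have $\langle\phi,h\rangle=4\int\Delta\phi\,d\gamma$. This gives
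$$\langle Z,h\rangle=-8\theta,\qquad\langle P^2,h\rangle=8\big(|\xi|^2+8|\Theta|^2+2a\theta\big).$$
By \eqref{N} and \eqref{red},
$$|\langle V^2-c_*^2P^2,h\rangle|\le\|V-c_*P\|_2\,\|V+c_*P\|_4\,\|h\|_4\le C\eta^3 .$$
Pairing \eqref{Z} with $h$ and using \eqref{N} again, we obtain
\begin{equation}\label{theta}
\dot\theta=-\frac{(p-1)c_*^2}{2}\big(|\xi|^2+8|\Theta|^2+2a\theta\big)+O(\eta^3).
\end{equation}

Suppose $\theta(\sigma)>0$. Since $\theta(-\infty)=0$, the maximum of $\theta$ on $(-\infty,\sigma]$ is attained at some $\sigma_1$. There $\dot\theta\ge0$ and $a\theta\ge0$, so \eqref{theta} gives $\theta(\sigma_1)^2\le n|\Theta(\sigma_1)|^2\le C\eta(\sigma)^3$. Thus $\theta_+\le C\eta^{3/2}$.

Let $a^*(\sigma)=\sup_{\sigma'\le\sigma}a(\sigma')$. Taking suprema in \eqref{step1} and absorbing the higher powers of $\eta$, we find
\begin{equation}\label{step2}
\eta\le Ca^* .
\end{equation}

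\emph{Step 3: exponential decay.} The mean of \eqref{Z} is
\begin{equation}\label{a}
\dot a=a-\frac1p\int N\,d\gamma .
\end{equation}
By \eqref{N} and \eqref{step2}, $\dot a\ge a-\frac1{10}a^*$ for $\sigma\le\sigma_0$. Integrating over $[\sigma',\sigma'+1]$, where $\sigma'\le\sigma-1$, gives
$$e\,a(\sigma')\le a(\sigma'+1)+\tfrac15a^*(\sigma)\le\tfrac65a^*(\sigma).$$
Since $\frac65<e^{1/4}$, we get $a^*(\sigma-1)\le e^{-3/4}a^*(\sigma)$. Consequently
$$\eta\le Ce^{3\sigma/4},\qquad\|N\|_2\le Ce^{3\sigma/2}.$$

On functions of mean zero, $e^\rho S_\rho$ has norm $e^{\rho/2}$. Since $e^{\rho/2}\|Z(\sigma-\rho)\|_2\to0$ as $\rho\to\infty$, Duhamel's formula for the mean-zero part $Z+a$ gives
$$\|Z+a\|_2\le C\int_0^\infty e^{\rho/2}e^{3(\sigma-\rho)/2}\,d\rho\le Ce^{3\sigma/2}.$$
By \eqref{a}, the derivative of $e^{-\sigma}a$ is $O(e^{\sigma/2})$. So $a=a_0e^\sigma+O(e^{3\sigma/2})$ for some $a_0\ge0$. Now \eqref{VZ} yields
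\begin{equation}\label{exp}
\|W(\sigma)-1+c_*a_0e^\sigma\|_2\le Ce^{3\sigma/2}.
\end{equation}

\emph{Step 4: identification.} Let $T=c_*a_0/\beta\ge0$. The function $\widetilde W=(1+Te^\sigma)^{-\beta}\le1$ solves \eqref{W}, and it also satisfies \eqref{exp}. So for $U=W-\widetilde W$ the quantity
$$S=\sup_{\sigma\le\sigma_0}e^{-3\sigma/2}\|U(\sigma)\|_2$$
is finite. The mean value theorem gives $|U|\le k\cv\big((p+C|V|)|U|\big)$. In particular Lemma \ref{hyper} applies to $U$, so for $\sigma\le\sigma_0$
$$\|V(\sigma)U(\sigma)\|_2\le\|V(\sigma)\|_4\|U(\sigma)\|_4\le C\eta(\sigma_0)\,Se^{3\sigma/2},$$
with $C$ independent of $\sigma_0$. It follows that
$$S\le\big(p+C\eta(\sigma_0)\big)\,m(3/2)\,S .$$
Since $pm(3/2)<pm(1)=1$, we get $S=0$ when $\sigma_0$ is sufficiently negative. By Lemma \ref{hyper}, $U\equiv0$. That is, $u=\kappa(T-t)^{-\beta}$. \qed

\section{A priori estimates of solutions}

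In this section $1<p<p_S$. Let $T_*=\kappa^{1/\beta}$, and let $U_*(t)=\kappa(T_*-t)^{-\beta}$, so that $U_*(0)=1$.

\subsection{The shape of a solution near a large value}

The doubling lemma describes a solution only near a suitably selected point. The next proposition describes it near every point where it is large.

\begin{proposition}\label{flat}
For every $\eps>0$ there is $A=A(n,s,p,\eps)$ with the following property. Let $0<T<\infty$. Suppose that $u\ge0$ satisfies \eqref{Ar} with $r=A$ in $B_A\times(-A^2,T)$, and that $M(0)=1$. Then
$$T\le(1+\eps)T_*,\qquad\iota|\nabla u(0)|\le\eps,\qquad|u(0,t)-U_*(t)|\le\eps\quad\text{for }-\tfrac1{100}\le t\le0 .$$
\end{proposition}

\begin{proof}
Suppose that $(u_i,T_i)$ are counterexamples with $A=i\to\infty$. For large $i$, Lemma \ref{univ} gives
\begin{equation}\label{typeI}
M_i(x,t)\le A_0\max\{2/i,\ (T_i-t)^{-1/2}\}\qquad\text{in }B_{i/2}\times(-i^2/2,T_i).
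\end{equation}

Let $Y_i=(y_i,\tau_i)$ minimize $1/M_i(Y)+d(Y,0)$ over the part of the domain where $\tau\le0$. The value at $Y=0$ is $1$. So a minimizer exists, $d(Y_i,0)\le1$, and $\rho_i:=1/M_i(Y_i)\le1$.

Let $v_i$ be the rescaling of $u_i$ at $(y_i,0)$ by $\rho_i$. Put $\widetilde M_i=M[v_i]$ and
$$b_i=-y_i/\rho_i,\qquad\theta_i=-\tau_i/\rho_i^2\ge0,\qquad\widetilde T_i=T_i/\rho_i^2 .$$
Then $\widetilde M_i(0,-\theta_i)=1$ and $\widetilde M_i(b_i,0)=\rho_i$. The minimality of $Y_i$ reads
\begin{equation}\label{min}
\frac1{\widetilde M_i(x,t)}+|x-b_i|+\sqrt{-t}\ \ge\ 1+|b_i|+\sqrt{\theta_i}\qquad(t\le0).
\end{equation}

By \eqref{typeI} at $Y_i$, we have $\theta_i+\widetilde T_i\le A_0^2$ for large $i$. Pass to a subsequence along which $\theta_i\to\theta$ and $\widetilde T_i\to\widetilde T\ge0$. By \eqref{typeI} and Lemma \ref{comp}, we may assume that $v_i$ converges locally in $\R^n\times(-\infty,\widetilde T)$ to a solution $v\le C(\widetilde T-t)^{-\beta}$ of \eqref{int}. By Theorem \ref{T2}, either $v=0$ or $v=\kappa(T_1-t)^{-\beta}$ with $T_1\ge\widetilde T$.

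By \eqref{min}, $\widetilde M_i\le2$ on $\overline{B_{1/4}}\times[-\theta_i-\frac1{16},0]$. Theorem \ref{T1} holds up to the top of a cylinder. Hence $v_i$ and $\iota\nabla v_i$ are equicontinuous, and converge uniformly, on
$$\Sigma=\overline{B_{1/8}}\times[-\theta-\tfrac1{64},0].$$
This is true even when $\widetilde T=0$. The limit satisfies $M[v]\le2$ on $\Sigma$ and $M[v](0,-\theta)=1$. Therefore $v\ne0$, $T_1>0$, and
$$1/M[v]=\sqrt{(T_1-t)/T_*},\qquad T_1+\theta=T_* .$$

Let $x_i$ be the point of $\overline{B_{1/8}}$ nearest to $b_i$. At $(x_i,0)$, inequality \eqref{min} becomes
$$1/\widetilde M_i(x_i,0)\ge1+|x_i|+\sqrt{\theta_i}.$$
The left side tends to $\sqrt{T_1/T_*}\le1$. It follows that $\theta=0$, $T_1=T_*$ and $x_i\to0$. So $b_i\to0$ and $\rho_i=\widetilde M_i(b_i,0)\to1$.

Since $u_i(x,t)=\rho_i^{-2\beta}v_i(b_i+x/\rho_i,\,t/\rho_i^2)$, we conclude that $u_i(0,\cdot)\to U_*$ uniformly on $[-\frac1{100},0]$ and that $\iota\nabla u_i(0)\to0$. Also $T_i\to\widetilde T\le T_*$. So $u_i$ is not a counterexample for large $i$.
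\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\eps'\in(0,1)$ be small in terms of $n,s,p,K,\eps$, and let $A$ be given by Proposition \ref{flat} for $\eps'$. Fix $X\in D$, and put
$$\bar u=K(X)^{\frac1{p-1}}u,\qquad\rho=1/M[\bar u](X)\in(0,\infty].$$
Let $c>0$ be a small constant. If $\rho\ge c\,\delta(X)$, then \eqref{sharp} and \eqref{grad} hold at $X$ with $C=C(c,K)$.

Suppose that $\rho<c\,\delta(X)$, and let $\hat u$ be the rescaling of $\bar u$ at $X$ by $\rho$. If $cA<1$, it solves an equation $H^s\hat u=\hat f$ in $B_A\times(-A^2,\widehat T)$, where $\widehat T=\min\{(T-t)/\rho^2,\,3T_*\}$. By \eqref{hyp},
$$|\hat f-\hat u^p|\le C_K(\eps_0+\omega)\,M[\hat u]^{2p\beta}+C_KC_0\,c^{2p\beta}.$$
Here $\omega$ is the oscillation of the rescaled $K$ on this cylinder, and it tends to $0$ with $c$. Choose $\eps_0$ with $2C_K\eps_0\le1/A$, and then $c$ so small that \eqref{Ar} holds with $r=A$.

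Proposition \ref{flat} gives $\widehat T<3T_*$, and therefore $T-t\le(1+\eps')T_*\rho^2$. Thus
$$\bar u(X)\le\rho^{-2\beta}\le(1+\eps')^\beta\kappa(T-t)^{-\beta},$$
which proves \eqref{sharp}. The proposition also gives $\iota|\nabla\hat u(0)|\le\eps'$ and $\hat u(0)\ge1-\eps'$, which prove \eqref{grad}.

It remains to prove \eqref{limit}. Estimate \eqref{sharp} now holds for every $\eps$, so only the lower bound is needed. Put
$$\psi=T_*\big(K(x_0,T)^{\frac1{p-1}}u\big)^{-1/\beta},\qquad c_1=\frac1{200\,T_*},$$
and fix $\eps\in(0,1)$. Note that $T_*U_*^{-1/\beta}=T_*-t$. We apply the last conclusion of Proposition \ref{flat} as above, with $\eps'$ small. Since $K$ is continuous and $\delta$ is bounded below near $(x_0,T)$, we obtain $r>0$ such that
\begin{equation}\label{psi}
|\psi(x,t-h)-\psi(x,t)-h|\le\eps c_1\psi(x,t)\qquad\text{for }0\le h\le c_1\psi(x,t),
\end{equation}
whenever $|x-x_0|<r$, $T-r<t<T$ and $\psi(x,t)\le r$.

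Choose $(x_i,t_i)\to(x_0,T)$ with $\psi(x_i,t_i)\to0$, and fix $t\in(T-r/4,T)$. Starting at $(x_i,t_i)$, move backward in time by steps of length $h=c_1\psi$. By \eqref{psi}, each step increases $\psi$ by an amount between $(1-\eps)h$ and $(1+\eps)h$. So the steps do not shrink, and for large $i$ the condition $\psi\le r$ persists until time $t$ is reached. Allowing for one last incomplete step, we get
$$\psi(x_i,t)\le(1+\eps c_1)\big(\psi(x_i,t_i)+(1+\eps)(t_i-t)\big).$$
Letting $i\to\infty$ gives $\psi(x_0,t)\le(1+\eps c_1)(1+\eps)(T-t)$. Since $\eps$ is arbitrary and $T_*^\beta=\kappa$, this is the lower bound in \eqref{limit}. \qed

\begin{thebibliography}{99}

\bibitem{CGL} W. Chen, Y. Guo and C. Li, Interior regularity for fully fractional evolution equations and a priori estimates on unbounded domains, arXiv:2502.07530.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Qualitative properties of solutions for an integral equation, Discrete Contin. Dyn. Syst. 12 (2005), 347--354.

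\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci, All functions are locally $s$-harmonic up to a small error, J. Eur. Math. Soc. 19 (2017), 957--966.

\bibitem{FP} R. Ferreira and A. de Pablo, Blow-up for a fully fractional heat equation, Discrete Contin. Dyn. Syst. 44 (2024).

\bibitem{FK} S. Filippas and R. V. Kohn, Refined asymptotics for the blowup of $u_t-\Delta u=u^p$, Comm. Pure Appl. Math. 45 (1992), 821--869.

\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GK2} Y. Giga and R. V. Kohn, Nondegeneracy of blowup for semilinear heat equations, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, Volterra Integral and Functional Equations, Cambridge University Press, 1990.

\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.

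\bibitem{GSX} Y. Guo, Q. Shen and J. Xie, Pointwise regularity of solutions for fully fractional parabolic equations, arXiv:2603.07511.

\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 131--189.

\bibitem{Kr} N. V. Krylov, Lectures on Elliptic and Parabolic Equations in H\"older Spaces, American Mathematical Society, 1996.

\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{MZ} F. Merle and H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{Ne} E. Nelson, The free Markoff field, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, Indiana Univ. Math. J. 56 (2007), 879--908.

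\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021), 1113--1136.

\bibitem{SWWY} Y. Sire, J. Wei, K. Wu and Z. Ye, Giga--Kohn-type results for the fully fractional heat equation, arXiv:2607.16785.

\bibitem{ST} P. R. Stinga and J. L. Torrea, Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation, SIAM J. Math. Anal. 49 (2017), 3893--3924.

\end{thebibliography}

\end{document}
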